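# An Exact Heteroclinic Criterion and a Symplectic Threshold for Dynamical Matching in Caldera-Type Potential Energy Surfaces

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical studies with two degrees of freedom attribute the loss of dynamical matching in a caldera to heteroclinic connections. We prove that, in any number of degrees of freedom, the absence of connections from the entrance to trapped trajectories sends almost all the incoming flux to a single exit. With two degrees of freedom the criterion is necessary and sufficient for *every* incoming trajectory to reach that exit. We then determine which pairs of harmonic saddles can be completely matched by some potential energy surface. This is possible exactly when the entrance dividing surface embeds symplectically in the exit dividing surface. With three degrees of freedom we obtain an explicit critical energy. Above it, any matching is accompanied by heteroclinic connections, whatever the shape of the caldera, even if the exit can carry more flux than the entrance.

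## 1. Introduction

In several organic rearrangements, the product formed from an intermediate depends on the direction from which the intermediate was reached. Carpenter called this effect dynamical matching [1]. The standard model is a caldera, a potential energy surface (PES) with a shallow minimum, two high index-1 saddles and two low ones. Matched trajectories enter over a high saddle and leave over the opposite low one [2,3].

Katsanikas, García-Garrido and Wiggins [4,5] studied a caldera with two degrees of freedom (DoF) under stretching. They found numerically that matching breaks down when the unstable manifold of the entrance periodic orbit meets the stable manifold of a central periodic orbit, and they asked what happens with three or more DoF. Matching was later observed numerically in a three DoF model [6]. Recently Wiggins [7] proposed that Gromov's non-squeezing theorem constrains reaction bottlenecks, and gave candidate widths and numerical diagnostics for a single saddle.

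Two difficulties remain. First, the unstable manifold is only the boundary of the incoming tube of trajectories, and it is not obvious that it controls the interior. General Hamiltonian flows can trap trajectories inside a tube whose boundary passes straight through (see [8,9]). Second, finding a connection requires global knowledge of the PES.

In this paper we address both. Theorem 1 shows that the boundary does control the tube: up to zero flux in any dimension, and without exception for two DoF. Theorem 2 gives a necessary and sufficient condition, involving only the two saddles, for complete matching to be possible. For two DoF this condition is just a comparison of fluxes. For three DoF it is stronger, and we evaluate it explicitly.

The two DoF argument is related to the use of Crofton's formula, fibre integrals and knotting in geodesic scattering [10–12]. The construction in Theorem 2 uses the known idea that shears approximate all Hamiltonian maps [13–15]. The results on symplectic embeddings are quoted from [17–22]. What we add is the criterion itself, and the equivalence between an embedding problem and matching in an autonomous caldera at fixed energy.

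Section 2 sets up the model. Section 3 contains the theorems and their proofs, and Section 4 summarizes them and lists open questions.

## 2. The Hamiltonian Model of a Caldera with $n$ Degrees of Freedom

In mass-weighted coordinates,
$$H(q,p)=\tfrac12|p|^2+V(q),\qquad q\in\mathbb R^n,\quad n\ge2,$$
with $V$ smooth. Put $m=n-1$, $\vartheta=p\cdot dq$ and $\omega=d\vartheta$, and let $R(q,p)=(q,-p)$ be time reversal. The flux through a section transverse to the flow is its symplectic volume. A star-shaped domain is compact, with smooth boundary transverse to the rays from the origin. Maps of closed domains are understood to be defined on a neighborhood.

We take the usual geometry of transition state theory [16] as our definition. A **caldera** at energy $E$ is a compact, simply connected, $R$-invariant region $C$ of the energy surface, without equilibria. It is bounded by dividing spheres $S_0,\dots,S_k$, called **gates**, and has the following properties.

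- **(C1)** Each $S_j$ is $R$-invariant. It consists of an invariant $(2n-3)$-sphere $N_j$ and two open balls $D_j^{\rm in}$ and $D_j^{\rm out}$, through which the flow transversally enters and leaves $C$. The ball $D_j^{\rm out}$ is symplectomorphic to the interior of a star-shaped domain $K_j\subset\mathbb R^{2m}$.
- **(C2)** The union of the $N_j$ with the zero-velocity set $C\cap\{p=0\}$ is connected.
- **(C3)** Gate 0 is the entrance. In the interior of $C$ there is a closed ball $\Gamma$, transverse to the flow and symplectomorphic to $K_0$, to which no trajectory returns while it is in $C$. The backward flow carries $\operatorname{int}\Gamma$ bijectively to $D_0^{\rm in}$. Backward trajectories from $\partial\Gamma$ stay in $C$ and converge to $N_0$.
- **(C4)** If $n=2$, then $C$ consists of all states of energy $E$ over a region of the configuration plane.

Thus $\Gamma$ is a cross-section of the incoming tube, and $\partial\Gamma$ is a cross-section of the unstable manifold of $N_0$. For $n=2$ the $N_j$ are the Lyapunov periodic orbits, and (C4) holds for the usual periodic orbit dividing surfaces. This is the setting of [3–5].

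Let $A_j\subset\Gamma$ be the set of points whose trajectories leave through gate $j$. The **matched fraction** for gate $j$ is $\operatorname{vol}A_j/\operatorname{vol}\Gamma$. Matching is **complete** if $A_j=\Gamma$.

A **heteroclinic connection** is a trajectory through $\partial\Gamma$ that never leaves $C$. It runs from $N_0$ to a compact invariant subset of $C$. This includes the connections to central periodic orbits found in [4]. We also allow other limit sets, including $N_0$ itself.

Gate $j$ is **harmonic** if it lies over the hyperplane $\sigma=0$ and, near the gate,
$$V=V_j-\tfrac12\kappa_j^2\sigma^2+U_j(u),\qquad U_j(u)=\tfrac12\sum_{i=1}^m\nu_{j,i}^2u_i^2,$$
in orthonormal coordinates $(\sigma,u)$. Let $v$ be the momentum conjugate to $u$, and put $e_j=E-V_j>0$. Then $N_j=\{\sigma=p_\sigma=0\}$, and $K_j$ is the ellipsoid
$$K_j=\{h_j\le e_j\},\qquad h_j(u,v)=\tfrac12|v|^2+U_j(u).$$
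Suppose the caldera lies on the side $\sigma>0$ of a harmonic entrance. Then (C3) holds with $\Gamma=\{\sigma=\sigma_0,\ p_\sigma>0,\ h_0\le e_0\}$ for small $\sigma_0>0$, because $h_0$ is conserved and $p_\sigma^2-\kappa_0^2\sigma^2=2(e_0-h_0)$.

## 3. The Phase Space Conditions Governing Dynamical Matching

### 3.1 The heteroclinic criterion

**Theorem 1.** *Suppose that a caldera has no heteroclinic connection. Then there is a gate $j\ne0$ with the following properties.*

1. *For every $n$, the set $A_j$ contains $\partial\Gamma$ and has full flux, and all other $A_i$ are empty.*
2. *For $n=2$, $A_j=\Gamma$, and the time from $\Gamma$ to the exit is bounded.*

*Conversely, if there is a connection, then matching is not complete, and for every $t$ a positive flux remains in $C$ for longer than $t$ after crossing $\Gamma$.*

For two DoF, therefore, complete matching to some exit holds **if and only if** there is no heteroclinic connection. In a smooth family of calderas of any dimension, transversality of the exit shows that $j$ is constant on every parameter interval free of connections.

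**Proof.** The converse follows from continuous dependence on initial conditions. We prove the rest in four steps.

*Step 1: the exit map.* A trajectory from $\Gamma$ can first reach $\partial C$ only in some $D_j^{\rm out}$, and it does so transversally. Hence the $A_j$ are disjoint and open in $\Gamma$, with smooth exit times. The exit map $\Pi:A_j\to\operatorname{int}K_j$ is symplectic, and it is injective by (C3).

If there is no connection, the $A_j$ cover the connected sphere $\partial\Gamma$. So a single $A_j$ contains a collar of $\partial\Gamma$.

The points that never leave have zero flux. Indeed, by (C3) they sweep out in time $t$ a Liouville volume equal to $t$ times their flux, and $C$ has finite volume.

*Step 2: flux balance.* Let $F\subset\operatorname{int}K_j$ be the compact region bounded by the sphere $\Pi(\partial\Gamma)$. The form $\omega^m$ vanishes on the cylinder of trajectories joining $\partial\Gamma$ to $\partial F$. Stokes' theorem gives
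$$\int_\Gamma\omega^m=\int_{\partial\Gamma}\vartheta\wedge\omega^{m-1}=\int_{\Pi(\partial\Gamma)}\vartheta\wedge\omega^{m-1}=\pm\int_F\omega^m .$$
Here $\Gamma$ and $F$ are oriented by $\omega^m$, and the sign is $+$ exactly when $\Pi$ maps the collar into $F$. Both volumes are positive, so the collar does map into $F$, and
$$\operatorname{vol}K_0=\operatorname{vol}F<\operatorname{vol}K_j.\tag{1}$$
In particular $j\ne0$.

*Step 3: the tube.* Shrink $\Gamma$ slightly, removing only points of the collar, and flow the smaller ball back to a ball $B\subset D_0^{\rm in}$. The trajectories from $\partial B$ form a compact connected hypersurface $L$. It ends on the boundary of a compact region $F'\subset D_j^{\rm out}$. Since $C$ is simply connected, $L$ divides it into two parts.

The hypersurface $L$ misses the invariant spheres $N_i$. It also misses $\{p=0\}$, because a trajectory through such a point retraces itself and would leave through gate 0. By (C2), all the $N_i$ lie in one part. Let $T$ be the closure of the other part.

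The sets $S_0\setminus B$, $S_j\setminus F'$ and $S_i$ ($i\ne0,j$) are connected, miss $L$, and each contain one of the invariant spheres. Therefore
$$T\cap\partial C=B\cup F'.\tag{2}$$
Trajectories cannot cross $L$, so those entering through $B$ can leave only through $F'$. Together with Step 1, this proves the first assertion.

*Step 4: a Lyapunov function for $n=2$.* The trajectories in $RL$ leave through $D_0^{\rm out}$, so they miss $T$ by (2). Thus $T\cap RT$ is open and closed in the connected set $T$. It does not contain $B$, so
$$T\cap RT=\emptyset .\tag{3}$$
In particular $p\ne0$ on $T$.

Capping the gates with balls turns $C$ into a simply connected closed 3-manifold, in which $T$ is bounded by the 2-sphere $B\cup L\cup F'$. By van Kampen's theorem, $T$ is simply connected.

Remove from $T$ the trajectories that start in a thin collar of $\partial B$, all of which exit. This leaves a compact, simply connected tube $T_0$. Choose a cutoff on that collar and extend it along trajectories. We obtain a smooth first integral $f:C\to[0,1]$ that equals 1 on $T_0$ and 0 outside $T$. The form $\eta=f\omega$ is closed on $C$, since the 3-form $df\wedge\omega$ is annihilated by the Hamiltonian vector field $X$.

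Write $q=(x,y)$ and $p=r(\cos\theta,\sin\theta)$, where $r=\sqrt{2(E-V)}$. By (C4), the rotation $\rho_\psi:\theta\mapsto\theta+\psi$ acts on $C\setminus\{p=0\}$, and $\rho_{\pm\pi}=R$. Put
$$\vartheta^\perp=\iota_{\partial_\theta}\omega=r(-\sin\theta\,dx+\cos\theta\,dy),\qquad
\alpha=-\frac12\int_{-\pi}^{\pi}\operatorname{sgn}(\psi)\,\rho_\psi^*(f\vartheta^\perp)\,d\psi .$$
Cartan's formula gives $\frac{d}{d\psi}\rho_\psi^*\eta=d\rho_\psi^*(f\vartheta^\perp)$, and hence $d\alpha=\eta-R^*\eta$. By (3), this equals $\omega$ on $T_0$. Thus $\vartheta-\alpha$ is closed on $T_0$, and $\vartheta-\alpha=d\Lambda$ for a smooth function $\Lambda$ on $T_0$.

Now $\vartheta(X)=r^2$ and $(\rho_\psi^*\vartheta^\perp)(X)=-r^2\sin\psi$. Therefore
$$\frac{d\Lambda}{dt}=\frac{r^2}{2}\int_0^\pi\big(1-f-f\circ R\big)(q,\theta+\psi)\,\sin\psi\,d\psi .\tag{4}$$
By (3), $f+f\circ R\le1$. The circle of directions at $q$ is connected and $R$-invariant, so the disjoint closed sets $T$ and $RT$ cannot cover it. Hence the $\pi$-periodic function $f+f\circ R$ vanishes on an open arc, and (4) is strictly positive.

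On the compact set $T_0$, the function $\Lambda$ is bounded and $d\Lambda/dt$ has a positive minimum. Every trajectory in $T_0$ must therefore leave $C$. So $A_j=\Gamma$, and the exit time is bounded by compactness. ∎

### 3.2 Which saddles can be matched

We now fix the entrance and one exit, and allow the rest of the PES to be arbitrary.

**Theorem 2.** *Fix $n\ge2$ and harmonic gates 0 and 1 with $V_1<V_0<E$. Among all calderas with these gates, consider the following statements.*

- *(a) Some caldera has complete matching to gate 1.*
- *(b) $K_0$ embeds symplectically in $\operatorname{int}K_1$.*
- *(c) Some caldera has $A_1\neq\emptyset$ and no heteroclinic connection.*

*Then (a) and (b) are equivalent for every $n$. For $n=2$ and $n=3$, all three statements are equivalent. For $n\ge4$, (c) implies*
$$e_0/\max_i\nu_{0,i}<e_1/\max_i\nu_{1,i}.\tag{5}$$
*Whether or not (b) holds, the supremum of the matched fraction for gate 1 is*
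$$\min\Big\{1,\ \frac{\operatorname{vol}K_1}{\operatorname{vol}K_0}\Big\}=\min\Big\{1,\ \prod_{i=1}^m\frac{e_1\nu_{0,i}}{e_0\nu_{1,i}}\Big\}.\tag{6}$$
*The calderas that realize (a), or approach (6), can be chosen with exactly five critical points. These are a minimum at any prescribed energy $V_*<V_1$, two index-1 saddles at $V_0$, and two at $V_1$.*

We prove the obstructions here and construct the calderas in Section 3.3.

**Proof of the obstructions.** Statement (a) clearly implies (c). It also implies (b), with $\Pi$ as the embedding. The upper bound in (6) holds because $\Pi$ is injective and preserves volume.

Assume (c). The exit in Theorem 1 is then gate 1. By Step 2, $\Pi$ maps a collar $K_0\setminus\mu K_0$, with $\mu<1$, onto a collar of the boundary of $F\subset\operatorname{int}K_1$. For $n=2$, the area inequality (1) gives (b).

For $n=3$ we use the Gromov–McDuff theorem ([17]; [18, Theorem 9.4.2]):

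> Let $Y$ be a connected symplectic 4-manifold containing no symplectic sphere of self-intersection $-1$. Suppose that, for a compact set $Y_0$, the complement $Y\setminus Y_0$ is identified symplectically with the complement of a compact star-shaped set in $\mathbb R^4$. Then $Y$ is symplectomorphic to $\mathbb R^4$, by a map that agrees with this identification outside any prescribed neighborhood of $Y_0$.

Form $Y$ by gluing $\mathbb R^4\setminus\mu K_0$ to $F$ along the collar, using $\Pi$. The symplectic form is exact on both pieces, and their overlap is simply connected. So it is exact on $Y$, and $Y$ contains no symplectic sphere. Take $Y_0$ to be $F$ minus its collar, with neighborhood $\operatorname{int}F$. The resulting symplectomorphism maps $K_0$ onto $F$, which proves (b).

For $n\ge4$ we use the Ekeland–Hofer capacity [19]. It is monotone under inclusion and equals $2\pi e_j/\max_i\nu_{j,i}$ on $K_j$. On a domain with connected boundary of restricted contact type, it is a positive integer multiple of the action of a closed characteristic of the boundary.

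Transport the radial primitive of $\omega$ by $\Pi$ to a neighborhood of $\partial F$. Since $\partial F$ is simply connected, the result differs from the standard primitive by an exact form, and so extends to a primitive on $\mathbb R^{2m}$. Thus $\partial F$ has restricted contact type, and it has the same actions as $\partial K_0$. The least of these is $2\pi e_0/\max_i\nu_{0,i}$. Since $F$ lies in a slightly shrunken copy of $K_1$, inequality (5) follows. ∎

### 3.3 Construction of the calderas

The idea is to use the reaction coordinate as a clock, so that a weak corrugation of the caldera floor acts as a lens on the transverse motion. The lemma supplies the lens. It is a form of the approximation results in [13–15], and we include a proof.

**Lemma.** *Let $\varphi$ be a compactly supported Hamiltonian diffeomorphism of $\mathbb R^{2m}$. On any compact set, $\varphi$ is a uniform limit of maps, from time $0$ to some time $\tau_1$, generated by smooth Hamiltonians $\frac12|P|^2+W(\tau,Q)$ such that:*

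- *$W=U_0$ near $\tau=0$, and $W=U_1$ near $\tau=\tau_1$;*
- *$W=(1-\chi(\tau))U_0+\chi(\tau)U_1$ for large $|Q|$, with $0\le\chi\le1$.*

**Proof.** Let $\mathcal G$ consist of the finite compositions of the drifts and kicks
$$\mathsf D_t(Q,P)=(Q+tP,P)\quad(t>0),\qquad \mathsf K_\xi(Q,P)=(Q,P-\nabla\xi(Q)),$$
where $\xi$ has bounded second derivatives. For $\xi=|Q|^2$, matrix multiplication gives $(\mathsf D_1\mathsf K_\xi)^2=-I$. Hence $\mathsf D_1^{-1}\in\mathcal G$.

We claim that the flow of any Hamiltonian $c_1\cos(a\cdot Q+b\cdot P+c_2)$ lies in $\mathcal G$. If $b=0$, it is a kick. Otherwise choose a symmetric matrix $\Sigma$ with $\Sigma b=a-b$, and put $\Xi(Q,P)=\mathsf D_1(Q,P+\Sigma Q)$. Both $\Xi$ and $\Xi^{-1}$ lie in $\mathcal G$. The Hamiltonian equals $\xi\circ\Xi$ with $\xi(Q)=c_1\cos(b\cdot Q+c_2)$, so its flow is $\Xi^{-1}\mathsf K_{t\xi}\Xi$.

The closure of $\mathcal G$ under locally uniform convergence is closed under composition. By the Lie–Trotter formula, it contains the flows of trigonometric polynomials. By $C^2$ Fourier approximation on large cubes, it contains the flows of compactly supported autonomous Hamiltonians. Freezing time on short intervals shows that it contains $\varphi$.

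A drift corresponds to $W=0$. A kick is the limit of $W=\zeta(\tau)\xi(Q)$, for bumps $\zeta\geq 0$ of integral 1 and shrinking support. Switching $U_0$ off at the start, and $U_1$ on at the end, in sufficiently short times changes the map arbitrarily little. Finally, a cutoff beyond the trajectories of the given compact set gives $W$ the required form for large $|Q|$. ∎

**Proposition.** *Let $\varphi$ be as in the Lemma, let $0<\gamma<(V_1-V_*)/2$, and put $K^\gamma=\{h_0\le e_0+\gamma\}$. There is a caldera with the prescribed gates and five critical points, and a symplectic embedding $\Psi:\Gamma\to K^\gamma$, such that $z\in A_1$ whenever*
$$h_1(\varphi(\Psi z))\le e_1-3\gamma.\tag{7}$$

**Proof.** Choose $W$ from the Lemma so that its map changes $h_1\circ\varphi$ by less than $\gamma/2$ on $K^\gamma$. Put $c=\sqrt{2(E-V_*)}$. We will choose first $\varepsilon$ and then $\delta$ sufficiently small.

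Write $q=(s,u)$ and $V=g(s)+V_\perp(s,u)$. Divide the $s$-axis into six consecutive intervals.

| Interval | Length | $V_\perp$ |
|---|---|---|
| entrance | fixed | $U_0(u)$ |
| widening | $1/\delta$ | $\Omega(s)^2U_0(u)$, with $\Omega$ falling from $1$ to $\varepsilon^2$ |
| lens | $c\tau_1/\varepsilon^2$ | $\varepsilon^2W(\tau,\varepsilon u)$, with $\tau(0\le\tau\le\tau_1)$ affine in $s$ |
| center, $-1\le s\le 1$ | $2$ | $\varepsilon^4U_1(u)$ |
| narrowing | $1/\delta$ | $\Omega(s)^2U_1(u)$, with $\Omega$ rising from $\varepsilon^2$ to $1$ |
| exit | fixed | $U_1(u)$ |

On each of its two intervals, $\Omega$ is a smooth profile stretched by the factor $1/\delta$ and constant near the ends. The pieces then join smoothly.

Choose $g$ with exactly three critical points. Two are the prescribed quadratic maxima $V_0$ and $V_1$ at the ends, and the third is a nondegenerate minimum $V_*$ at $s=0$. We also require $g'=-\varepsilon^3$ on the lens, and $g\le V_*+(c\tau_1+1)\varepsilon$ on the four middle intervals.

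*The lens.* Put $Q=\varepsilon u$ and $P=v/\varepsilon$. Since $d\tau/ds=\varepsilon^2/c$, the exact equations are
$$\frac{dQ}{d\tau}=\frac c{p_s}P,\qquad \frac{dP}{d\tau}=-\frac c{p_s}\nabla_QW,\qquad p_s^2=c^2-2(g-V_*)-\varepsilon^2(|P|^2+2W).$$
On compact sets of $(Q,P)$ we have $c/p_s=1+O(\varepsilon)$, uniformly in $\delta$. By Gronwall's inequality, for small $\varepsilon$ every $z'\in K^\gamma$ crosses the lens and emerges with
$$h_1(Q,P)\le h_1(\varphi(z'))+\gamma.\tag{8}$$

*Widening and narrowing.* For $j=0$ or $1$, as appropriate, define
$$J=h_j\big(\Omega^{1/2}u,\Omega^{-1/2}v\big)=\frac{|v|^2}{2\Omega}+\Omega\,U_j(u),\qquad \varrho=\frac1\Omega .$$
Since $\frac d{dt}(u\cdot v)=|v|^2-2\Omega^2U_j$, we have $\dot J=\frac12\varrho'p_s\frac d{dt}(u\cdot v)$. Therefore
$$\frac d{dt}\Big(J-\tfrac12\varrho'p_s\,u\cdot v\Big)=-\tfrac12\,u\cdot v\,\Big(\varrho''p_s^2-\varrho'\big(g'+2\Omega\Omega'U_j\big)\Big).\tag{9}$$
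As long as $J\le e_j+\gamma$, we have $\frac12p_s^2=E-g-\Omega J\ge V_j-g-\gamma$. This has a positive lower bound when $\varepsilon$ is small. The crossing time is thus $O(1/\delta)$, and $\int|g'|\,dt=O(1)$ because $g$ is monotone.

For fixed $\varepsilon$, energy conservation bounds $u$, $v$ and $p_s$ independently of $\delta$. Also $\varrho',\Omega'=O(\delta)$ and $\varrho''=O(\delta^2)$. Integrating (9) shows that $J$ changes by $O(\delta)$. For small $\delta$ this is less than $\gamma$, so a trajectory that starts with $J\le e_j$ keeps $J<e_j+\gamma$ and crosses the interval.

*The full passage.* On the entrance interval, $h_0\le e_0$ is conserved and $\frac12p_s^2\ge V_0-g>0$. Every trajectory from $\Gamma$ therefore reaches the lens, at a point $\Psi z=(Q,P)\in K^\gamma$. The map $\Psi$ is a symplectic embedding, being a transfer map between sections followed by a symplectic scaling.

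Suppose (7) holds. By (8), $h_1(Q,P)\le e_1-2\gamma$ after the lens, and this quantity is conserved in the center. After the narrowing, $h_1(u,v)\le e_1-\gamma$. On the exit interval, $\frac12p_s^2\ge V_1-g+\gamma>0$, so the trajectory leaves through gate 1.

*The other two saddles.* In the center, the trajectories satisfying (7) obey $w_0\le\varepsilon^2e_1$, where $w_0(u_1)=\frac12\varepsilon^4\nu_{1,1}^2u_1^2$. We alter $V$ only outside this region. For a large $\ell$, choose smooth functions $w_1\le w_2$ on $[-\ell,\ell]$ as follows.

- The function $w_2$ equals $w_0$ where $w_0\le2(E-V_*)$. It is nondecreasing in $|u_1|$ and constant near $\pm\ell$.
- The function $w_1$ equals $w_0$ where $w_0\le2\varepsilon^2e_1$. It satisfies $u_1w_1'>0$ for $0<|u_1|<\ell$, and has nondegenerate maxima $V_0-V_*$ and $V_1-V_*$ at $\ell$ and $-\ell$.

In the center, replace the term $w_0$ of $V$ by $(1-\beta(s))w_1+\beta(s)w_2$. Here $\beta$ is smooth, $\beta(0)=0$, $s\beta'(s)\ge0$, and $\beta=1$ near $s=\pm1$.

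Let $M$ be the part of $\{V\le E\}$ between the two ends, restricted to $|u_1|\le\ell$ in the center. The potential is smooth near $M$, and we extend it arbitrarily elsewhere. The hyperplanes $u_1=\pm\ell$ supply two further gates. On each of them $\partial V/\partial u_1=0$, and $V$ increases along rays from the saddle, which gives (C1).

*Critical points.* Outside the lens and the center, a critical point requires $u=0$ and $g'=0$. This leaves only the two end saddles.

In the lens, $u\cdot\nabla_uV>0$ for $|Q|$ beyond a fixed radius. Within that radius, $\partial_sV=-\varepsilon^3+O(\varepsilon^4)<0$. So the lens has no critical point.

In the center, $\partial_sV=g'+\beta'(w_2-w_1)$ has the sign of $s$. The critical points therefore have $s=0$, $u_1\in\{0,\pm\ell\}$, and all other coordinates zero. They are the minimum and two index-1 saddles at the required energies.

*Topology.* Each slice of $M$ at fixed $s$ is star-shaped about $u=0$, with radius depending continuously on $s$ and the direction. So $M$ is a topological ball. Let $C$ be the set of states of energy $E$ over $M$.

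The halves $p_s\ge0$ and $p_s\le0$ of $C$ are homotopy equivalent to $M$. Their intersection is connected, since it is a union of copies of $M$, one for each direction of $v$, all sharing the zero-velocity set. Hence $C$ is simply connected.

The zero-velocity set is the sphere $\partial M$ with four open discs removed, and each $N_j$ contains the rim of its disc. This gives (C2). Properties (C3) and (C4) hold by construction. ∎

**Completion of the proof of Theorem 2.** Assume (b). A symplectic embedding of a closed ellipsoid is the restriction of a compactly supported Hamiltonian diffeomorphism $\varphi$ (extension after restriction [19]). For small $\gamma$ we have $h_1\circ\varphi\le e_1-3\gamma$ on $K^\gamma$. The Proposition then gives $A_1=\Gamma$, which is (a).

For (6) we use Katok's lemma [20]. Given two bounded open sets of equal volume in $\mathbb R^{2m}$, a compactly supported Hamiltonian diffeomorphism carries one onto the other up to an arbitrarily small volume. Apply this after shrinking the larger of $K_0$ and $K_1$. It gives $\varphi$ such that $\operatorname{vol}(K_0\cap\varphi^{-1}K_1)$ is as close as we wish to $\min_j\operatorname{vol}K_j$. The Proposition yields
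$$\operatorname{vol}A_1\ge\operatorname{vol}\big(K_0\cap\{h_1\circ\varphi\le e_1-3\gamma\}\big)-\operatorname{vol}(K^\gamma\setminus K_0).$$
Letting $\gamma\to0$ proves (6). ∎

### 3.4 The critical energy for three degrees of freedom

Let $n=3$. List the numbers
$$\frac{i_1}{\nu_{j,1}}+\frac{i_2}{\nu_{j,2}},\qquad i_1,i_2\in\{0,1,2,\dots\},\quad(i_1,i_2)\ne(0,0),$$
in nondecreasing order, with multiplicity, as $t_j(1),t_j(2),\dots$. Put
$$\Theta=\sup_{l\ge1}\frac{t_0(l)}{t_1(l)}.$$

**Corollary.** *If $\Theta\le1$, complete matching can be realized at each $E>V_0$. If $\Theta>1$, it can be realized exactly when*
$$V_0<E<E_*=V_0+\frac{V_0-V_1}{\Theta-1}.$$
*For $E\ge E_*$, every caldera with these gates in which even one trajectory is matched has a heteroclinic connection.*

**Proof.** The ellipsoid $K_j$ has symplectic areas $2\pi e_j/\nu_{j,1}$ and $2\pi e_j/\nu_{j,2}$. By McDuff's theorem [21], $\operatorname{int}K_0$ embeds in $K_1$ if and only if $e_0t_0(l)\le e_1t_1(l)$ for all $l$. The closed ellipsoid $K_0$ embeds in $\operatorname{int}K_1$ exactly when this remains true after a slight enlargement of $e_0$, that is, when $e_1/e_0>\Theta$. Substitute $e_1=e_0+V_0-V_1$ and apply Theorem 2. ∎

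As an example, take entrance frequencies $(6,3)$ and exit frequencies $(4,4)$. Since $i_1/6+i_2/3\le\frac43(i_1+i_2)/4$, we have $\Theta\le4/3$. Equality is attained at $l=2$. Hence
$$E_*=V_0+3(V_0-V_1).$$
At every energy the exit flux exceeds the entrance flux by a factor greater than $9/8$, and the non-squeezing inequality (5) also holds. Neither test detects the threshold. Yet above $E_*$ no PES with these gates achieves complete matching, although by (6) the matched fraction can be arbitrarily close to 1.

More generally, let the exit have equal frequencies $\nu$, and let $\nu_{0,1}\ge\nu_{0,2}$. Then
$$\Theta=\frac{\nu}{\nu_{0,1}}\,c_{\rm MS}\!\Big(\frac{\nu_{0,1}}{\nu_{0,2}}\Big),$$
where $c_{\rm MS}$ is the McDuff–Schlenk function for embedding ellipsoids in balls [22]. Its infinite Fibonacci staircase thus governs the critical energy for dynamical matching.

## 4. Summary and Outlook

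We have proved that the heteroclinic mechanism of [4] selects a single exit in any number of DoF, and that it is an exact criterion for complete matching with two DoF. We have also characterized the harmonic saddles that can be completely matched. With two DoF, a suitable change of the PES removes all connections whenever the exit has the larger flux. With three or more DoF, the saddles alone can force connections despite an excess of exit flux, although the flux lost can be made arbitrarily small.

These results have several limits. For the quartic PES of [4], Theorem 1 applies at energies where the dividing surfaces satisfy (C1)–(C4). We have not verified these properties at the energy used there, or computed the critical stretching. We do not assert that a connection must end on a periodic orbit. The calderas of Section 3.3 are very elongated and are designed for a given energy, so they establish sharpness rather than model a particular molecule.

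Two questions remain open. For $n\ge3$, we do not know whether a nonempty set of zero flux can be trapped inside a tube with no heteroclinic connection. For $n\ge4$, we do not know whether (c) implies (b) in Theorem 2.

## References

1. B. K. Carpenter, J. Am. Chem. Soc. 107 (1985) 5730; 117 (1995) 6336.
2. P. Collins, Z. C. Kramer, B. K. Carpenter, G. S. Ezra, S. Wiggins, Nonstatistical dynamics on the caldera, J. Chem. Phys. 141 (2014) 034111.
3. M. Katsanikas, S. Wiggins, Int. J. Bifurcation Chaos 28 (2018) 1830042; 29 (2019) 1950057.
4. M. Katsanikas, V. J. García-Garrido, S. Wiggins, The dynamical matching mechanism in phase space for caldera-type potential energy surfaces, Chem. Phys. Lett. 743 (2020) 137199; arXiv:1911.09644.
5. M. Katsanikas, V. J. García-Garrido, S. Wiggins, Detection of dynamical matching in a caldera Hamiltonian system using Lagrangian descriptors, arXiv:1911.11811.
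6. M. Katsanikas, S. Wiggins, The nature of reactive and non-reactive trajectories for a three dimensional caldera potential energy surface, arXiv:2204.05025.
7. S. Wiggins, Symplectic widths and filters in classical reaction dynamics, arXiv:2604.10408.
8. Y. Eliashberg, H. Hofer, A Hamiltonian characterization of the three-ball, Differential Integral Equations 7 (1994) 1303.
9. H. Geiges, N. Röttgen, K. Zehmisch, Trapped Reeb orbits do not imply periodic ones, Invent. Math. 198 (2014) 211.
10. C. B. Croke, P. Herreros, Lens rigidity with trapped geodesics in two dimensions, arXiv:1108.4938.
11. L. Pestov, G. Uhlmann, Two dimensional compact simple Riemannian manifolds are boundary distance rigid, Ann. of Math. 161 (2005) 1093.
12. H. Wen, Simple Riemannian surfaces are scattering rigid, Geom. Topol. 19 (2015) 2329.
13. D. Turaev, Polynomial approximations of symplectic dynamics and richness of chaos in non-hyperbolic area-preserving maps, Nonlinearity 16 (2003) 123.
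14. P. Berger, D. Turaev, Generators of groups of Hamiltonian maps, arXiv:2210.14710.
15. B. Kazandjian, E. Pozzoli, M. Sigalotti, Orbits and attainable Hamiltonian diffeomorphisms of mechanical Liouville equations, arXiv:2509.24960.
16. T. Uzer, C. Jaffé, J. Palacián, P. Yanguas, S. Wiggins, The geometry of reaction dynamics, Nonlinearity 15 (2002) 957.
17. M. Gromov, Pseudo holomorphic curves in symplectic manifolds, Invent. Math. 82 (1985) 307.
18. D. McDuff, D. Salamon, *J-holomorphic Curves and Symplectic Topology*, 2nd ed., Amer. Math. Soc., 2012.
19. I. Ekeland, H. Hofer, Symplectic topology and Hamiltonian dynamics, Math. Z. 200 (1989) 355.
20. A. B. Katok, Ergodic perturbations of degenerate integrable Hamiltonian systems, Math. USSR Izv. 7 (1973) 535.
21. D. McDuff, The Hofer conjecture on embedding symplectic ellipsoids, J. Differential Geom. 88 (2011) 519.
22. D. McDuff, F. Schlenk, The embedding capacity of 4-dimensional symplectic ellipsoids, Ann. of Math. 175 (2012) 1191.
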